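\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Prob}{{\rm Prob}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\mb}{\bar m}

\begin{document}

\title{Deviation of Atmospheric Mixing From Maximal and of $U_{e3}$ From Zero,\\ to All Orders in an Anarchical Perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Gouv\^ea estimated that an anarchical perturbation of a texture with maximal atmospheric mixing and $U_{e3}=0$ makes $|U_{e3}|$ and $|\cos2\theta_{23}|$ of order $\sqrt r$ for a normal hierarchy and of order $r$ for an inverted one, where $r=\Delta m^2_{21}/|\Delta m^2_{31}|$. We replace these first-order estimates by probability bounds that hold for every such texture and for a complex Gaussian perturbation of any strength. The two scalings are limits of one scale, approximately $(r/4)[1+4m_3^2/(m_1+m_2)^2]^{1/2}$, and the leading constant of the main bound is optimal. Given the measured $\theta_{13}$, all anarchically perturbed inverted textures with $U_{e3}=0$ have a $p$-value below $1.1\%$. All normal ones require $m_1<18$~meV at the 95\% level. For the rank-one normal texture, which survives, we obtain a parameter-free distribution for $\theta_{23}$ in the limit of weak perturbations.
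\end{abstract}

\maketitle

\section{Introduction}

Oscillation experiments now determine most of the leptonic mixing parameters at the percent level. A recent global fit \cite{nufit} finds $\sin^2\theta_{13}\simeq0.0224$ and $r\equiv\Delta m^2_{21}/|\Delta m^2_{31}|\simeq0.03$. The atmospheric angle remains compatible with $\pi/4$. The preference for the normal ordering depends on which atmospheric data are used, and the lightest mass is unknown.

The third column of the mixing matrix is thus fairly close to $(0,1,1)/\sqrt2$. This may be an accident, as in the anarchy hypothesis \cite{anarchy,haba}, or the trace of a broken symmetry. De Gouv\^ea \cite{dG} proposed a way to test the second possibility: add a structureless random matrix $M_1$ to a symmetric texture $M_0$, and fix its size from the solar splitting. He treated a few real textures at first order, replacing the random coefficients by averages. He found that $|U_{e3}|$ and $|\cos2\theta_{23}|$ are of order $\sqrt r$ for a normal hierarchy and of order $r$ for an inverted one.

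Perturbed textures have been studied extensively. First-order formulas for general perturbations are given in \cite{grimus,mohapatra,liao}. A common perturbative origin of $\theta_{13}$ and $\Delta m^2_{21}$, and its dependence on the ordering and on the lightest mass, is examined in \cite{pramanick}. Random coefficients of various kinds have been sampled in \cite{vissani,aguilar,choubey,xu}, and exact densities are known for pure anarchy, $M_0=0$ \cite{haba,fortin}. When one asks how small the breaking of $\mu$--$\tau$ symmetry can be, heavy spectra are favored \cite{liao,gupta}. To our knowledge, there is no probability statement that is valid beyond perturbation theory or for all $M_0$ at once. Both features matter, since $\theta_{13}$ is not very small and $M_0$ is unknown.

This paper supplies such a statement. In Sec.~\ref{2} we define the problem, solve it for weak perturbations, and state the bounds that hold to all orders. In Sec.~\ref{3} we apply them to the possible spectra, and Sec.~\ref{4} contains the conclusions. The bounds are proved in two appendices.

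\section{Neutrino Mass Matrices and Random Perturbations}
\label{2}

\subsection{Assumptions}

In the basis of charged-lepton mass eigenstates, the Majorana mass matrix is
\begin{equation}
M=M_0+M_1=U\,{\rm diag}(m_1,m_2,m_3)\,U^\top ,\qquad x_i\equiv m_i^2 ,
\end{equation}
and $u_i$ denotes the $i$th column of $U$. The perturbation is complex symmetric, with probability density
\begin{equation}
\propto\exp\left(-\tr M_1M_1^\dagger/\sigma^2\right).
\label{gauss}
\end{equation}
This is the basis-independent Gaussian ensemble of \cite{haba}. In any orthonormal basis the entries $E_{ij}$ of $M_1$, $i\le j$, are independent and have uniform phases, with $\langle|E_{ii}|^2\rangle=\sigma^2$ and $\langle|E_{ij}|^2\rangle=\sigma^2/2$ for $i\neq j$. The strength $\sigma>0$ is arbitrary.

We treat the two orderings separately. In the \emph{normal} case $\nu_3$ means the heaviest state, of $M_0$ as well as of $M$. In the \emph{inverted} case it means the lightest. The other two states obey $m_1\le m_2$. We label by $N$ the one nearer in mass to $\nu_3$ and by $F$ the farther one, so $N=2$ in the normal case and $N=1$ in the inverted case.

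Fix a unit vector $w$ and let $P_i=|w^\dagger u_i|^2$ and $P\equiv P_3$. The only assumption on the texture is
\begin{equation}
\text{at $M=M_0$, either $P=0$ or $m_3=m_N$.}
\label{hyp}
\end{equation}
Two choices of $w$ are of interest.
\begin{itemize}
\item For $w=(1,0,0)^\top$, $P=|U_{e3}|^2$. Every texture with $U_{e3}=0$ is covered, whatever its masses, phases, $\theta_{12}$ and $\theta_{23}$.
\item For $w=(0,1,-1)^\top/\sqrt2$, every texture with $u_3=v\equiv(0,1,1)^\top/\sqrt2$ is covered, and
\begin{equation}
P\ge\tfrac12\left(|U_{\mu3}|-|U_{\tau3}|\right)^2=\cos^2\theta_{13}\sin^2(\theta_{23}-\pi/4)\ge\tfrac14\cos^2\theta_{13}\cos^22\theta_{23}.
\label{atm}
\end{equation}
Each bound below on the probability of a large $P$ therefore also bounds the probability of a large $|\cos2\theta_{23}|$.
\end{itemize}

We use the following functions of the physical masses:
\begin{equation}
\mb=\frac{m_1+m_2}{2},\qquad z=\frac{m_2-m_1}{2},\qquad g=|m_3-\mb|,\qquad h=m_3+\mb,\qquad k=\frac{2h^2}{g^2+h^2}\in[1,2],
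\end{equation}
\begin{equation}
\rho=\frac{z}{g-z}=\frac{\Delta m^2_{21}}{|x_3-x_N|}\,\frac{m_3+m_N}{4\mb},\qquad\quad
\epsilon=\frac{\rho}{\sqrt k}\simeq\frac r4\sqrt{1+\frac{m_3^2}{\mb^2}} .
\label{eps}
\end{equation}
The approximation in the last step holds for $z\ll g$ and is never used in a proof. It gives $\epsilon\simeq\sqrt r/2$ for a normal hierarchy, where $\mb\simeq m_2/2$, and $\epsilon\simeq r/4$ for an inverted one. Thus $\epsilon$ interpolates between the two estimates of \cite{dG}.

\subsection{Weak perturbations}
\label{weak}

It is useful to begin with a texture whose masses are $(m_0,m_0,m_0')$, with $m_0>0$ and $m_0'\ne m_0$, and to let $\sigma\to0$. In the mass basis of $M_0$, the first-order change of $MM^\dagger$ is
\begin{equation}
V_{ij}=m_iE_{ij}^*+m_jE_{ij}.
\label{V}
\end{equation}
Degenerate perturbation theory gives
\begin{equation}
z^2=\tfrac14\left[\re(E_{22}-E_{11})\right]^2+(\re E_{12})^2=\tfrac12\sigma^2X,\qquad
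w^\dagger u_3=\sum_{j=1,2}\frac{w_j^*V_{j3}}{m_0'^2-m_0^2},
\label{first}
\end{equation}
where $X$ is exponentially distributed with unit mean. The two expressions involve different entries of $M_1$, so they are independent. Since $\langle|V_{j3}|^2\rangle=\sigma^2(m_0^2+m_0'^2)/2$,
\begin{equation}
\epsilon^2=\frac{\sigma^2}{2kg^2}\,X,\qquad P=\frac{\sigma^2}{2kg^2}\,W,\qquad\langle W\rangle=1 .
\end{equation}
Hence
\begin{equation}
\lim_{\sigma\to0}\Prob\left(\epsilon^2\le\alpha P\right)=1-\langle e^{-\alpha W}\rangle=\alpha+O(\alpha^2).
\label{limit}
\end{equation}
A perturbation that rotates $\nu_3$ by much more than $\epsilon$ must split the solar pair by an accidentally small amount. This requires two real numbers to be small at the same time.

\subsection{Perturbations of arbitrary strength}

To go beyond this limit we replace $P$ by
\begin{equation}
f(P)=\tfrac18\left[1-(1-2P)^4\right]\quad(P\le\tfrac12),\qquad f(P)=\tfrac18\quad(P>\tfrac12).
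\end{equation}
This function is nondecreasing and concave, and $P(1-3P)\le f(P)\le P$. At the measured value of $|U_{e3}|^2$ it differs from $P$ by 7\%.

\medskip\noindent{\bf Theorem.} {\it Let $M_0$ satisfy Eq.~(\ref{hyp}) and let $\sigma>0$.

(a) In either ordering, for all $\alpha,\beta>0$ and $0<\lambda<1$,
\begin{equation}
\Prob\left[\,\epsilon^2\le\alpha f(P)\ \text{ and }\ B\rho^2\le\beta\,\right]\le\frac{\alpha+\beta}{1-\lambda},
\qquad
B\equiv1+\frac1\lambda+\frac{g^2}{h^2}+\frac{g^2}{\mb^2}+\max\left(\frac1\lambda,\frac{g^2}{\mb^2}\right).
\label{main}
\end{equation}

(b) In the normal case, for all $t>0$ and with $\zeta=(x_3-x_1)/(x_3+x_1)$,
\begin{equation}
\Prob\left[\,\zeta f(P)\ge \frac{t\,r}{(1-r)^3}\,\right]\le\frac{0.52}{t}.
\label{NO}
\end{equation}}

The proof is in Appendices~\ref{A} and~\ref{B}. The right-hand sides contain neither $M_0$ nor $\sigma$. In particular, $M_0$ may already contain a solar splitting, and no gap in its spectrum is assumed.

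The coefficient of $\alpha$ in Eq.~(\ref{main}) is optimal. For the textures of Sec.~\ref{weak}, $B\rho^2\to0$ and $f(P)/P\to1$ in probability as $\sigma\to0$. The left-hand side then tends to $\alpha+O(\alpha^2)$ by Eq.~(\ref{limit}), while $\beta$ and $\lambda$ can be taken as small as we like.

For the comparison with data we set $\lambda=1/5$ and $\beta=\alpha/2$. Part (a) then says that
\begin{equation}
p\equiv\frac{15}{8}\,\rho^2\max\left(\frac{1}{kf(P)},\,2B\right)
\qquad\text{satisfies}\qquad\Prob(p\le q)\le q\quad\text{for all }q>0.
\label{p}
\end{equation}
So $p$ is a valid $p$-value for all textures and all strengths simultaneously, and no prior on either is needed.\footnote{The two constants were chosen with the measured $\theta_{13}$ in mind, but little depends on them. Taking $\beta=\alpha$ would multiply the $p$-values quoted below by $4/3$.}

\section{Case Studies}
\label{3}

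We use the best fit of \cite{nufit}, rounded:
\begin{equation}
|U_{e3}|^2=0.0224,\quad\Delta m^2_{21}=74.5~{\rm meV}^2,\quad
\Delta m^2_{31}=2514~{\rm meV}^2\ \text{(normal)},\quad\Delta m^2_{32}=-2526~{\rm meV}^2\ \text{(inverted)}.
\end{equation}
These give $f(|U_{e3}|^2)=0.02094$, with $r=0.0296$ in the normal case and $r=0.0304$ in the inverted case. The experimental errors change the $p$-values by a few percent of their size.

\subsection{Normal Hierarchy}

For $m_1\ll m_3$ we have $\zeta\simeq1$. Equation~(\ref{NO}) is then the all-orders form of the $\sqrt r$ law of \cite{dG}, for both $|U_{e3}|$ and $|\cos2\theta_{23}|$.

More can be said for the rank-one texture $M_0=m_0vv^\top$. Use the basis $(1,0,0)^\top$, $(0,1,-1)^\top/\sqrt2$, $v$, and write $u_3=(\xi_1,\xi_2,\xi_3)^\top$ with $\xi_3\ge0$. Then
\begin{equation}
\sin\theta_{13}=|\xi_1|,\qquad\cos^2\theta_{13}\cos2\theta_{23}=-2\xi_3\,\re\xi_2,\qquad\xi_3\le\cos\theta_{13}.
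\label{xi}
\end{equation}
The texture is invariant under $U(2)$ rotations of the first two basis vectors, and so is the distribution of $(\xi_1,\xi_2)$. The direction of $(\re\xi_1,\im\xi_1,\re\xi_2)$ is therefore uniform on a sphere, and its last component is uniform on $[-1,1]$. Equation~(\ref{xi}) now gives
\begin{equation}
\Prob\left(\cos\theta_{13}|\cos2\theta_{23}|>2t\sin\theta_{13}\right)\le\Prob\left(|\re\xi_2|>t|\xi_1|\right)=1-\frac{t}{\sqrt{1+t^2}} .
\label{free}
\end{equation}
This holds at any strength. It also holds for any basis-independent density of $M_1$, Gaussian or not.

For weak Gaussian perturbations, $\eta\equiv\sigma/m_0\to0$, the solar splitting can be used as well. At leading order $\xi_j=E_{j3}/m_0$ for $j=1,2$, and $m_{1,2}$ are the singular values of the upper $2\times2$ block of $M_1$. Their squares have density proportional to $(x_2-x_1)e^{-(x_1+x_2)/\sigma^2}$ \cite{haba}. It follows that
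\begin{equation}
\frac{r}{\eta^2}\to\gamma_2,\qquad\frac{2|U_{e3}|^2}{\eta^2}\to\gamma_1,\qquad\frac{\cos2\theta_{23}}{\eta}\to n .
\end{equation}
Here $\gamma_j$ has density proportional to $\gamma^{j-1}e^{-\gamma}$, $n$ is a standard normal variable, and the three are independent. The unknown $\eta$ cancels in ratios. First,
\begin{equation}
\Prob\left(|U_{e3}|^2>t\,r\right)\to\langle e^{-2t\gamma_2}\rangle=(1+2t)^{-2}.
\label{lomax}
\end{equation}
This is 16\% at the measured ratio, so the texture accounts for $\theta_{13}$ comfortably.

Second, $2(\gamma_1+\gamma_2)$ is a $\chi^2$ variable with six degrees of freedom, independent of $\gamma_1/\gamma_2$. Therefore
\begin{equation}
T=\frac{\cos2\theta_{23}}{\sqrt{(r+2|U_{e3}|^2)/3}}
\label{student}
\end{equation}
tends to Student's distribution with six degrees of freedom, independently of $|U_{e3}|^2/r$. Explicitly, $\Prob(|T|\le t)\to(15s-10s^3+3s^5)/8$ with $s=t/\sqrt{6+t^2}$.

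The denominator of Eq.~(\ref{student}) is measured to be $0.157$. The predicted median of $|\sin^2\theta_{23}-1/2|$ is then $0.057$, and its central 80\% range is $0.010$ to $0.15$. A deviation no larger than that of the best fit, $\sin^2\theta_{23}=0.48$ \cite{nufit}, has probability 19\%. Unlike Eqs.~(\ref{NO}) and (\ref{free}), these numbers come from limit laws, and we have not bounded their corrections at finite $\eta$.

\subsection{Inverted Hierarchy}

Take any inverted texture, with no restriction on $m_3$. Since $m_1\le\mb$, Eq.~(\ref{eps}) gives the exact inequality
\begin{equation}
\epsilon^2\le\frac{r^2}{16}\left(1+\frac{m_3^2}{\mb^2}\right)\le\frac{r^2}{8}.
\end{equation}
Here $g\le\mb$ and $h\le2\mb$, and in general $g^2/h^2=(2-k)/k$. For $\lambda=1/5$ this implies
\begin{equation}
Bk\le11k+5(2-k)\le22 .
\end{equation}
Because $f\le1/8$, the condition $\epsilon^2\le\alpha f$ implies $B\rho^2=Bk\epsilon^2\le11\alpha/4$. We may thus take $\beta=11\alpha/4$ and drop the second condition in Eq.~(\ref{main}). With $\alpha=1/(8t^2)$ we obtain
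\begin{equation}
\Prob\left[f(P)\ge t^2r^2\right]\le\frac{75}{128\,t^2}<\frac{0.59}{t^2}.
\label{IO}
\end{equation}
This is the all-orders form of the linear law of \cite{dG}. It involves only oscillation observables and holds up to the quasi-degenerate limit.

The statistic $p$ gives a stronger test. At the measured point $2Bkf\le0.93$, so the first entry of the maximum in Eq.~(\ref{p}) applies, and
\begin{equation}
p\le\frac{15}{128}\,\frac{r^2}{f}\left(1+\frac{m_3^2}{\mb^2}\right)\le0.52\%\times\left(1+\frac{m_3^2}{\mb^2}\right)\le1.04\% .
\label{pIO}
\end{equation}
No choice of zeroth-order masses, phases or $\sigma$ avoids this result.

To see how much the bound gives away, consider a texture with masses $(m_0,m_0,0)$ and $u_3=v$, and let $\sigma\to0$. In Eq.~(\ref{first}), $w^\dagger u_3$ is now a complex Gaussian variable with uniform phase, so $W$ is exponential, and $r=4\epsilon$. Equation~(\ref{limit}) and the argument that led to Eq.~(\ref{free}) give
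\begin{equation}
\Prob\left(|U_{e3}|>t\,r\right)\to\frac{1}{1+16t^2},\qquad
\Prob\left(|\cos2\theta_{23}|>t\,r\right)\to1-\frac{2t}{\sqrt{1+4t^2}}.
\label{IHweak}
\end{equation}
The first probability is $0.26\%$ at the measured ratio. The bound (\ref{pIO}), which covers all textures and strengths, is only a factor of two larger at $m_3=0$.

\subsection{Inverted Hierarchy, Traceless and Bi-Maximal}

The three inverted textures of \cite{dG} all have masses $(m_0,m_0,0)$, so Eqs.~(\ref{IO})--(\ref{IHweak}) apply to each. They differ only in the solar angle. In a basis of the heavy subspace whose first vector is $\nu_e$, their heavy blocks are $m_0$ times
\begin{equation}
\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\end{equation}
The first-order changes of $MM^\dagger$ in these blocks are, respectively, $m_0$ times
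\begin{equation}
2\begin{pmatrix}\re E_{11}&\re E_{12}\\ \re E_{12}&\re E_{22}\end{pmatrix},\qquad
2\begin{pmatrix}\re E_{11}&-i\,\im E_{12}\\ i\,\im E_{12}&-\re E_{22}\end{pmatrix},\qquad
\begin{pmatrix}2\re E_{12}&E_{11}+E_{22}^*\\E_{11}^*+E_{22}&2\re E_{12}\end{pmatrix}.
\end{equation}
The third matrix has equal diagonal entries, so the bi-maximal texture keeps $\theta_{12}=\pi/4$, as found in \cite{dG}.

In the first two matrices, the difference of the diagonal entries and twice the off-diagonal entry are independent Gaussians of equal variance, apart from a factor $i$. Hence $\theta_{12}$ is uniform on $[0,\pi/2]$ in both cases. The traceless texture was rejected in \cite{dG} because its solar angle came out too small, but that conclusion is special to real perturbations. With complex ones, the texture fails because of $\theta_{13}$ instead.

\subsection{Normal Ordering With a Heavy Solar Pair}

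In the normal case, $p$ depends on the unmeasured $m_1$. At fixed splittings, the ratios $m_1/m_2$, $m_2/m_3$ and $\mb/m_3$ increase with $m_1$. So $\rho$ and $B$ decrease, $k$ increases, and $p$ decreases monotonically.

At $m_1=18$~meV we have $m_2=19.96$~meV and $m_3=53.27$~meV. These give $\rho=0.02946$, $k=1.632$ and $B=14.5$, and so $p=4.8\%$. In the same way, $p=2.5\%$ at $m_1=30$~meV, $p=1.6\%$ at $m_1=50$~meV, and $p\to1.0\%$ in the quasi-degenerate limit.

By Eq.~(\ref{p}), the values of $m_1$ with $p>5\%$ contain the true one in at least 95\% of the realizations of $M_1$, whatever $M_0$ and $\sigma$ are. Every anarchically perturbed normal texture with $U_{e3}=0$ therefore predicts
\begin{equation}
m_1<18~{\rm meV},\qquad m_1+m_2+m_3<92~{\rm meV}\qquad(95\%).
\label{mass}
\end{equation}

\section{Discussion, Summary, and Conclusions}
\label{4}

Table~\ref{tab} compares our results with the estimates of \cite{dG}. Both scaling laws hold to all orders, in the form of Eqs.~(\ref{NO}) and (\ref{IO}). They are properties of the spectrum and do not depend on the particular textures from which they were first obtained.

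\begin{table}[h]
\caption{Results for $|U_{e3}|$ in anarchically perturbed textures. By Eq.~(\ref{atm}), the all-orders bounds also apply to $\frac12\cos\theta_{13}|\cos2\theta_{23}|$.}
\label{tab}
\begin{tabular}{|l|c|c|c|c|}\hline
Spectrum & Ref.~\cite{dG} & Weak limit & All orders & Comparison with data\\ \hline
Normal, hierarchical & $\sim\sqrt r$ & Eq.~(\ref{lomax}) & Eq.~(\ref{NO}) & 16\% (rank one, weak limit)\\
Inverted, $m_3\ll\mb$ & $\sim r$ & Eq.~(\ref{IHweak}) & Eqs.~(\ref{main}), (\ref{IO}) & $p\lesssim0.52\%$\\
Inverted, any $m_3$ & -- & Eq.~(\ref{limit}) & Eqs.~(\ref{main}), (\ref{IO}) & $p\le1.04\%$\\
Normal, $m_1\ge18$~meV & -- & Eq.~(\ref{limit}) & Eq.~(\ref{main}) & $p\le4.8\%$\\ \hline
\end{tabular}
\end{table}

The spectra disfavored here are the ones for which $\mu$--$\tau$ breaking can be smallest \cite{liao,gupta}. There is no conflict. Those works ask whether a small perturbation that fits the data exists, whereas we ask whether such a perturbation is typical. When the solar pair is heavy, a perturbation that produces $\theta_{13}$ almost always splits the pair too much.

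The theorem extends at once to random $M_0$ and $\sigma$, provided Eq.~(\ref{gauss}) holds conditionally on them. If the density of $M_1$ is at most $C$ times a density of the form (\ref{gauss}), the probability bounds hold with an extra factor $C$. Independent complex Gaussian entries of equal variance, for example, have $C=8$. The theorem does not cover real perturbations, or structured ones such as renormalization group effects and charged-lepton rotations. It also compares each texture only with data of its own ordering.

Within these limits the prediction is definite. If $\theta_{13}$ comes from anarchical breaking of a symmetry that sets $U_{e3}=0$, the ordering should be normal and the masses should obey Eq.~(\ref{mass}). A measurement of a substantially larger mass would disfavor the whole class. For the rank-one texture, Eq.~(\ref{student}) turns a precise measurement of $\theta_{23}$ into a further test with no free parameter.

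\appendix

\section{The Mean Rotation of $\nu_3$}
\label{A}

The motion of eigenvalues and eigenvectors under Gaussian noise goes back to Dyson \cite{dyson}; see \cite{by} for the eigenvector flow. Dyson's motion is used in \cite{mv} to control eigenspaces and gaps of perturbed Hermitian matrices. We use the same generator, for Majorana matrices, and apply it to a function chosen so that all small denominators cancel. Define
\begin{equation}
G=\frac{(x_3-x_N)^2}{x_3+x_N},\qquad\Phi(M)=f(P)\,G,
\end{equation}
with $G=\Phi=0$ when $x_3=x_N$.

\medskip\noindent{\bf Lemma 1.} {\it For every $M_0$ and $\sigma$, $\langle\Phi(M_0+M_1)\rangle\le\Phi(M_0)+\sigma^2/2$. In particular, Eq.~(\ref{hyp}) implies $\langle f(P)G\rangle\le\sigma^2/2$.}

\medskip\noindent{\it Proof.} Identify the complex symmetric matrices with $\mathbb R^{12}$, with squared norm $\tr MM^\dagger$, and let $L=\nabla^2/4$. For a smooth function, $L$ gives the coefficient of $\sigma^2$ in the average of the Taylor expansion in a perturbation (\ref{gauss}). It can therefore be computed by second-order perturbation theory.

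Suppose first that the $x_i$ are distinct, and work in the mass basis of $M$. A perturbation $E$ changes $MM^\dagger$ by $V+EE^\dagger$, with $V$ as in Eq.~(\ref{V}). The $V_{ij}$ with $i\le j$ are independent and have zero mean, and
\begin{equation}
\langle V_{ii}^2\rangle=2x_i\sigma^2,\qquad\langle|V_{ij}|^2\rangle=\tfrac12(x_i+x_j)\sigma^2\quad(i\ne j),\qquad\langle EE^\dagger\rangle=2\sigma^2\,\mathbf 1 .
\end{equation}
To order $\sigma^2$ it follows that
\begin{align}
\langle\delta x_i\rangle&=\sigma^2\Big[2+\sum_{j\ne i}\frac{x_i+x_j}{2(x_i-x_j)}\Big]=\sigma^2\Big[1+\sum_{j\ne i}\frac{x_i}{x_i-x_j}\Big],
&\langle\delta x_i\,\delta x_j\rangle&=2x_i\sigma^2\delta_{ij},\label{dx}\\
\langle\delta P\rangle&=\sigma^2\sum_{j=N,F}\kappa_j(P_j-P),\qquad\kappa_j\equiv\frac{x_3+x_j}{2(x_3-x_j)^2},
&\langle\delta x_i\,\delta P\rangle&=0 .
\end{align}
The last average vanishes because, at first order, $\delta x_i$ involves only diagonal entries of $V$ and $\delta P$ only off-diagonal ones. Since $f$ is twice continuously differentiable and $f''\le0$,
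\begin{equation}
L\Phi\le Gf'(P)\sum_{j=N,F}\kappa_j(P_j-P)+f(P)\,LG .
\label{LPhi}
\end{equation}
In both orderings $\kappa_F\le\kappa_N=1/(2G)$. As $P_N+P_F=1-P$, the sum in Eq.~(\ref{LPhi}) is at most $\kappa_N(P_N-P)+\kappa_NP_F=(1-2P)/(2G)$.

To bound $LG$, write $(a,b,c)=(x_3,x_N,x_F)$ and $s=a+b$. The derivatives of $G$ are
\begin{equation}
G_a=\frac{(a-b)(a+3b)}{s^2},\qquad G_b=\frac{(b-a)(b+3a)}{s^2},\qquad G_{aa}=\frac{8b^2}{s^3},\qquad G_{bb}=\frac{8a^2}{s^3}.
\end{equation}
Equation~(\ref{dx}) then gives
\begin{align}
LG&=aG_{aa}+bG_{bb}+G_a+G_b+\frac{aG_a-bG_b}{a-b}+\frac{aG_a}{a-c}+\frac{bG_b}{b-c}\nonumber\\
&=\frac{20ab}{s^2}-1+\frac{a-b}{s^2}\left[\frac{a(a+3b)}{a-c}-\frac{b(b+3a)}{b-c}\right].
\end{align}
For $a>b>c\ge0$ the bracket is negative, because $a/(a-c)\le b/(b-c)$ and $a+3b<b+3a$. For $0\le a<b<c$ it is positive, because $a(a+3b)<b(b+3a)$ and $c-b<c-a$. In both cases the last term is negative. Since $ab\le s^2/4$, we get $LG\le4$, and so
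\begin{equation}
L\Phi\le\tfrac12(1-2P)f'(P)+4f(P)=\tfrac12 .
\end{equation}
The function $f$ was chosen to satisfy this last equality.

Now $L\,\tr MM^\dagger=6$, so $\Psi=\Phi-\tr MM^\dagger/12$ is superharmonic away from the closed set $\mathcal D$ of matrices with two equal masses. It is continuous everywhere, since $0\le\Phi\le|x_3-x_N|/8$ and $P$ is continuous where $x_3\ne x_N$. The set $\mathcal D$ is a smooth image of a ten-dimensional manifold, parametrized by two masses and a point of $U(3)/O(2)$.

We use two classical facts \cite{potential}. A closed subset of $\mathbb R^d$, $d\geq3$, of $\sigma$-finite $(d-2)$-dimensional Hausdorff measure is polar. A continuous function that is superharmonic off a closed polar set is superharmonic everywhere. Hence $\Psi$ is superharmonic on $\mathbb R^{12}$, and its average over any sphere centered at $M_0$ is at most $\Psi(M_0)$.

The density (\ref{gauss}) is spherically symmetric, so $\langle\Psi(M_0+M_1)\rangle\le\Psi(M_0)$. The lemma follows from $\langle\tr MM^\dagger\rangle=\tr M_0M_0^\dagger+6\sigma^2$. \hfill$\square$

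\section{The Probability of a Small Solar Splitting}
\label{B}

The flat measure on complex symmetric matrices is proportional to $\prod_{i<j}|x_i-x_j|\prod_idx_i\,dU$, where $dU$ is the Haar measure on $U(3)$ \cite{haba}. With $\tilde M=U^\dagger M_0U^*$, the exact joint density of the $x_i$ and $U$ is therefore proportional to
\begin{equation}
\prod_{i<j}|x_i-x_j|\;\exp\Big[-\frac1{\sigma^2}\sum_i\big(x_i-2m_i\re\tilde M_{ii}\big)\Big].
\label{joint}
\end{equation}
We will show that, after suitable conditioning, $M_0$ can only push the solar splitting upward. This is exploited through the following comparison.

\medskip\noindent{\bf Lemma 2.} {\it Let $y\ge0$ have density proportional to $\omega(y)I(y)$ on an interval, with $\omega\ge0$ and with $I>0$ nondecreasing. Let $Q>0$ be bounded and nonincreasing. Then}
\begin{equation}
\Prob(y\le y_0)\le\frac{\langle Q\rangle}{Q(y_0)}\,\frac{\int_0^{y_0}\omega Q\,dy}{\int\omega Q\,dy}.
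\end{equation}

\noindent{\it Proof.} We have $Q(y_0)\Prob(y\le y_0)\le\langle Q\,\mathbf 1_{y\le y_0}\rangle=\langle Q\rangle\int_0^{y_0}\omega QI\big/\int\omega QI$. The last ratio can only increase if $I(y)$ is replaced by the constant $I(y_0)$. \hfill$\square$

\subsection*{Proof of part (a)}

Condition on $m_3$, on $\mb$, and on $U$ up to the exchange $u_1\leftrightarrow u_2$. Denote conditional probabilities and averages by a subscript $c$. The quantities $P$, $g$, $h$, $k$ and $B$ are then fixed, and the remaining variable is $y=z^2$.

We have $dx_1dx_2\propto(\mb^2-y)\,d\mb\,dz$, $x_2-x_1=4\mb z$, and $|x_3-x_1||x_3-x_2|=(g^2-y)(h^2-y)$. The Haar measure is invariant under the exchange. Summing Eq.~(\ref{joint}) over it, we find that $y$ has density proportional to $\omega I$, with
\begin{equation}
\omega=e^{-2y/\sigma^2}\Big(1-\frac{y}{\mb^2}\Big)\Big(1-\frac y{g^2}\Big)\Big(1-\frac y{h^2}\Big),\qquad
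I=\cosh\Big[\frac{2\sqrt y}{\sigma^2}\,\re(\tilde M_{22}-\tilde M_{11})\Big],
\end{equation}
for $y<\min(g^2,\mb^2)$, and $\omega=0$ otherwise. The texture enters only through $I$, which is nondecreasing.

Apply Lemma 2 on $0\le y<g^2$ with $Q=(1-z/g)^2$. The variable $\rho$ increases with $y$, and $y/Q=g^2\rho^2$. Since $\omega Q\le1$,
\begin{equation}
\Prob_c(\rho\le\rho_0)\le\rho_0^2\,\frac{g^2}{K}\,\langle Q\rangle_c,\qquad K=\int\omega Q\,dy .
\label{cond}
\end{equation}

Next we bound $K$ from below. Expanding $(z/g-\lambda)^2\ge0$ shows that $Q\ge(1-\lambda)\left[1-y/(\lambda g^2)\right]$. Let $Y=\min(\lambda g^2,\mb^2)$. For $0\le y\le Y$ and $A\ge Y$, Bernoulli's inequality gives $1-y/A\ge(1-y/Y)^{Y/A}$. Also $e^{-2y/\sigma^2}\ge(1-y/Y)^{2Y/\sigma^2}$. Hence
\begin{equation}
K\ge(1-\lambda)\int_0^Y\Big(1-\frac yY\Big)^{Y\Lambda}dy=\frac{1-\lambda}{\Lambda+1/Y},\qquad
\Lambda=\frac2{\sigma^2}+\frac1{\mb^2}+\frac1{g^2}+\frac1{h^2}+\frac1{\lambda g^2}.
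\end{equation}
By the definition of $B$, this says that $g^2/K\le(2g^2/\sigma^2+B)/(1-\lambda)$.

The mass $m_N$ lies between $\mb$ and $m_3$. Thus $|m_3-m_N|=g-z$ and $|m_3-m_N|/(m_3+m_N)\le g/h$, which gives
\begin{equation}
G=\frac{2(g-z)^2}{1+(m_3-m_N)^2/(m_3+m_N)^2}\ge kg^2Q .
\end{equation}
Inserting these two bounds and $Q\le1$ into Eq.~(\ref{cond}), we obtain
\begin{equation}
\Prob_c(\rho\le\rho_0)\le\frac{\rho_0^2}{1-\lambda}\left[\frac{2\langle G\rangle_c}{k\sigma^2}+B\right].
\end{equation}
The event in Eq.~(\ref{main}) is $\rho\le\rho_0$ with $\rho_0^2=\min(\alpha kf(P),\beta/B)$, a number fixed by the conditioning. Its conditional probability is therefore at most $\left[2\alpha f(P)\langle G\rangle_c/\sigma^2+\beta\right]/(1-\lambda)$. Averaging over the conditioning and using Lemma 1 gives $(\alpha+\beta)/(1-\lambda)$. \hfill$\square$

\subsection*{Proof of part (b)}

Now condition on $x_1$, on $x_3$, and on $U$ up to multiplication of $u_2$ by a power of $i$. Multiplication by $i$ reverses the sign of $\tilde M_{22}$. The quantities $P$, $\zeta$ and $\tau=(x_3-x_1)/\sigma^2$ are fixed. By Eq.~(\ref{joint}), $r\in(0,1)$ has density proportional to $\omega I$, with
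\begin{equation}
\omega=r(1-r)^{\tau+1},\qquad I=\left[\frac{e^{-r}}{1-r}\right]^{\tau}\cosh\Big[\frac{2m_2}{\sigma^2}\re\tilde M_{22}\Big].
\end{equation}
Both factors of $I$ are nondecreasing in $r$.

Take $Q=(1-r)^3$ and $\ell=\tau+5$. The normalized form of $\omega Q$ is $\ell(\ell+1)r(1-r)^{\ell-1}$. Its maximum is at $r=1/\ell$ and equals $(\ell+1)(1-1/\ell)^{\ell-1}$. Since $\ell\ge5$, this is at most $(4/5)^4(\tau+6)$. Lemma 2 then gives
\begin{equation}
\Prob_c(r\le r_0)\le0.41\,(\tau+6)\,\frac{r_0}{(1-r_0)^3}\,\langle Q\rangle_c .
\end{equation}
Because $\zeta\le1$, we also have $G=\zeta\tau\sigma^2(1-r)^2/(1+\zeta r)\ge\zeta\tau\sigma^2Q$.

Choose $r_0$ such that $r_0/(1-r_0)^3=\zeta f(P)/t$. The conditional probability of the event in Eq.~(\ref{NO}) is then at most $0.41f(P)\left[\langle G\rangle_c/\sigma^2+6\right]/t$. By Lemma 1 and $f\le1/8$, its average is at most $0.41\,(\frac12+\frac34)/t<0.52/t$. \hfill$\square$

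\end{document}
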